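\documentclass[reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{commentary}[theorem]{Comment}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\DeclareMathOperator{\Mod}{Mod}

\title{A short proof of the simplicity of the Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix $g \geq 2$ and let $\M_g$ be the moduli stack of smooth complex curves of
genus $g$. The spaces $H^0(C,\omega_C)$ are the fibers of a rank $g$ vector
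bundle $\Omega_g$ on $\M_g$, the Hodge bundle. We give a short proof of the
following theorem of Patel \cite{patel}, which answered a question of Dawei Chen.

\begin{theorem}\label{theorem:main}
Every sub-bundle of $\Omega_g$ has rank $0$ or $g$.
\end{theorem}

As in \cite{patel}, the sub-bundle may be algebraic, holomorphic, or merely
continuous.

\subsection{Acknowledgments and use of AI}
This note was written by the AI model Claude. Its strategy comes from
\cite{patel}, whose proof was found by the AI agent \emph{Aletheia}.
Specifically, we owe to that paper the ideas of deforming curves with an
involution, of testing the sub-bundle on $(\Z/2\Z)^2$-covers of $\P^1$ built from
three polynomials, and of subtracting the relations given by two such covers. No
statement from \cite{patel} is assumed. The fact that the genus of such a cover is
the sum of the genera of its three intermediate quotients is classical (see
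\cite{kanirosen}), and Glass and Pries \cite{glasspries} index the covers by these
three genera, as we do.

\subsection{Context and further directions}
The proof in \cite{patel} studies the trace of an involution on the sub-bundle as
a function of its number of fixed points. It solves for this function and then
extracts a congruence on the rank. We work from the start with the
\emph{dimension of the invariants} as a function of the \emph{genus of the
quotient}. Both quantities add up over the three quotients of a
$(\Z/2\Z)^2$-cover, and for the same reason, namely the direct sum
\eqref{eq:split} below. Most of the steps in \cite{patel} then become unnecessary.

\begin{itemize}
\item The quotient genera can be read off from the equations, so there is no
analysis of ramification or fixed points, and no classification of the covers.
\item The relation we obtain counts dimensions directly, so there is no character
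formula. One subtraction shows that the rank is a multiple of $g$. This replaces
both the determination of the trace function and the closing integrality
argument, each of which has separate cases for even and odd $g$.
\end{itemize}

We also deform involutions along a line segment of metrics. This standard device
replaces the Nielsen realization theorem and the Teichm\"uller theory of orbifolds
used in \cite{patel}, as well as the Hurwitz stacks suggested there as an
alternative. The one result we quote beyond textbook material is the topological
classification of involutions, which \cite{patel} uses too.

A few more lines exclude real sub-bundles as well; see
Comment~\ref{commentary:real}. Patel expects Theorem~\ref{theorem:main} to hold
over every field. Our argument diagonalizes involutions, so it offers nothing in
characteristic $2$.

\subsection{Conventions}
Curves are smooth, connected and projective over $\C$, and involutions have order
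exactly $2$. A superscript denotes invariants. For a finite group $G$ of
automorphisms of $C$, pullback of forms gives
\begin{equation}\label{eq:invariants}
H^0(C/G,\omega_{C/G}) \cong H^0(C,\omega_C)^G .
\end{equation}
The Teichm\"uller space $\T_g$ is the space of Riemannian metrics on a closed
oriented surface of genus $g$, up to conformal rescaling and isotopy. As an
analytic stack, $\M_g$ is the quotient of $\T_g$ by the mapping class group
$\Mod_g$. A sub-bundle of $\Omega_g$ therefore gives a continuous
$\Mod_g$-invariant sub-bundle of the Hodge bundle on $\T_g$, and this is all we
use.

\section{The proof}

Let $\V \subset \Omega_g$ be a sub-bundle of rank $r$. Its fiber
$V_C \subset H^0(C,\omega_C)$ at a curve $C$ is preserved by every automorphism
of $C$.

\subsection{Curves with one involution}

We recall the classification of involutions \cite{nielsen}; see
\cite[\S\S 4--5]{dugger} for a treatment in the smooth category. \emph{Two smooth
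orientation-preserving involutions of closed oriented surfaces of genus $g$, whose
quotients have the same genus, are conjugate by an orientation-preserving
diffeomorphism.}\footnote{Each is conjugate to a half-turn of a standard surface
in $\mathbb{R}^3$. This model commutes with a reflection, so the orientations can
always be matched.}

\begin{lemma}\label{lemma:constant}
If $\tau$ is an involution of a genus $g$ curve $C$, then $\dim V_C^{\tau}$
depends only on $\V$ and the genus of $C/\tau$.
\end{lemma}

\begin{proof}
By the classification, two pairs with the same quotient genus can be viewed as two
complex structures on one oriented surface, both preserved by one involution
$\tau$. Represent them by conformal metrics $\mu_0$ and $\mu_1$, made
$\tau$-invariant by averaging. The metrics $(1-t)\mu_0+t\mu_1$, for
$0\leq t\leq 1$, are also $\tau$-invariant, so they define a path in $\T_g$ fixed
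pointwise by $\tau$. Along this path $\frac12(1+\tau^*)$ is a continuous family of
projections on the fibers of $\V$. Its rank, which is the dimension of the
invariants, is therefore constant.
\end{proof}

\begin{definition}
If some genus $g$ curve $C$ has an involution $\tau$ with quotient of genus $h$,
we put $a(h)=\dim V_C^{\tau}$. Note that $a(0)=0$ by \eqref{eq:invariants}.
\end{definition}

\subsection{Curves with three involutions}

Put $n=\lceil g/2\rceil$, so that $g\leq 2n\leq g+1$.

\begin{lemma}\label{lemma:sum}
Let $h_1,h_2,h_3\in\{0,\dots,n\}$ satisfy $h_1+h_2+h_3=g$. Then each $a(h_i)$ is
defined, and
\[a(h_1)+a(h_2)+a(h_3)=r.\]
\end{lemma}

\begin{proof}
Choose $P_1,P_2,P_3\in\C[x]$ with square-free product and
$\deg P_i=g+1-2h_i\geq 0$, and set
\[F_1=P_2P_3,\qquad F_2=P_1P_3,\qquad F_3=P_1P_2.\]
Then $F_i$ is square-free of degree $2h_i+2$, so the curve $y^2=F_i(x)$ has genus
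$h_i$. No $F_i$ is a square and $F_1F_2=P_3^2F_3$. Hence the field
$\C(x,\sqrt{F_1},\sqrt{F_2})$ is Galois over $\C(x)$ with group
$G=\{1,\tau_1,\tau_2,\tau_3\}\cong(\Z/2\Z)^2$, where $\tau_i$ has fixed field
$\C(x,\sqrt{F_i})$. The corresponding curve $C$ has $C/G=\P^1$, and $C/\tau_i$ has
genus $h_i$.

Let $W\subset H^0(C,\omega_C)$ be a $G$-stable subspace, and split it into
simultaneous eigenspaces for $(\tau_1,\tau_2,\tau_3)$. The three signs have
product $+1$, and $(+,+,+)$ does not occur, by \eqref{eq:invariants}. This leaves
$(+,-,-)$, $(-,+,-)$ and $(-,-,+)$, so
\begin{equation}\label{eq:split}
W=W^{\tau_1}\oplus W^{\tau_2}\oplus W^{\tau_3}.
\end{equation}
Taking $W=H^0(C,\omega_C)$ and using \eqref{eq:invariants}, we see that $C$ has
genus $h_1+h_2+h_3=g$. We may therefore take $W=V_C$, which gives the lemma.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
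For $0\leq h<n$, the integer $k=g-n-h$ lies between $g+1-2n\geq 0$ and
$g-n\leq n$. Apply Lemma~\ref{lemma:sum} to $(h+1,n-1,k)$ and to $(h,n,k)$, and
subtract:
\[a(h+1)-a(h)=a(n)-a(n-1).\]
The right side does not depend on $h$, and $a(0)=0$. Thus $a(h)=h\,a(1)$ for
$0\leq h\leq n$, and Lemma~\ref{lemma:sum} applied to $(0,n,g-n)$ gives
\[r=g\,a(1).\]
Since $a(1)$ is an integer and $0\leq r\leq g$, the rank $r$ is $0$ or $g$.
\end{proof}

\begin{commentary}\label{commentary:real}
The real vector bundle underlying $\Omega_g$ has no non-trivial continuous
sub-bundles either. Indeed, for a real sub-bundle $\V$ the argument above, read
with real dimensions, gives $r=g\,a(1)$ with $a(1)\in\{0,1,2\}$. It remains to
exclude $a(1)=1$.

Let $E$ be an elliptic curve with an automorphism $\sigma$ of order $3$ fixing the
origin. As $\sigma$ has three fixed points, there is a $\sigma$-stable set of
$2g-2$ points of $E$. There are four double covers of $E$ branched exactly over
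this set, all of genus $g$. They are permuted by $\sigma$, so $\sigma$ fixes one
of them, say $C\to E=C/\tau$, and lifts to it. The lift acts on the complex line
$H^0(C,\omega_C)^{\tau}$ by a primitive cube root of unity and preserves
$V_C^{\tau}$. Hence $V_C^{\tau}$ is not a real line.
\end{commentary}

\end{document}
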